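\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The explosion problem in a buoyant flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study thermal explosion in a vessel with a cold no-slip wall, when the flow is driven by the heat of the reaction. For the Stokes--Boussinesq system in two and three dimensions, with an arbitrary nonlinearity, we show that the explosion threshold is at least $R^{2/9}$ up to a logarithm, where $R$ is the Rayleigh number. Boundary layer theory predicts $R^{1/4}$, and for the exponential nonlinearity we prove the upper bound $R^{1/3+\eps}$. If the nonlinearity grows like $s^m$ with $m<5/4$, there is no threshold at all: arbitrarily weak gravity keeps every solution bounded. We also obtain a power lower bound for steady planar Navier--Stokes flows at every Prandtl number.
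\end{abstract}

\section{Introduction}

\subsection{The explosion problem with natural convection}

In the theory of Frank-Kamenetskii \cite{FK}, the temperature of a reacting medium at rest in a vessel $\Omega$ with a cold wall solves
\[
-\Delta\phi=\lambda g(\phi)\hbox{ in }\Omega,\qquad \phi=0\hbox{ on }\partial\Omega .
\]
For $g(s)=e^s$, or $g(s)=(1+s)^m$ with $m>1$, solutions exist only up to a finite value of $\lambda$, the explosion threshold \cite{CR}. Beyond it the solutions of the parabolic problem blow up \cite{BCMR}.

Berestycki, Kiselev, Novikov and Ryzhik \cite{BKNR}, following \cite{BKJS}, added a prescribed incompressible flow. They proved that the threshold is finite for each flow and is bounded below uniformly in the flow. They also proved that it tends to infinity with the flow amplitude exactly when the flow has no non-zero first integral in $H^1_0(\Omega)$. See \cite{INRZ,GG} for later work on prescribed flows.

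In an unstirred vessel the flow is produced by the reaction itself, because hot fluid rises. The Boussinesq model of this process is
\begin{equation}\label{NS}
\begin{aligned}
&\phi_t+u\cdot\nabla\phi-\Delta\phi=\lambda g(\phi),\\
&\sigma^{-1}(u_t+u\cdot\nabla u)-\Delta u+\nabla p=R\phi\, e_n,\qquad\nabla\cdot u=0,
\end{aligned}
\end{equation}
with $\phi=0$ and $u=0$ on $\partial\Omega$. Here $e_n$ is the upward unit vector, $R>0$ is the Rayleigh number and $\sigma$ is the Prandtl number. Most of this paper concerns very viscous fluids, $\sigma=\infty$:
\begin{equation}\label{SB}
\phi_t+u\cdot\nabla\phi-\Delta\phi=\lambda g(\phi),\qquad
-\Delta u+\nabla p=R\phi\, e_n,\qquad \nabla\cdot u=0 .
\end{equation}
The question is by how much convection raises the threshold. The criterion of \cite{BKNR} does not answer it, since the flow is now one of the unknowns.

The coupled problem has long been studied numerically and by formal asymptotics \cite{MS,BV,IM}. The laminar prediction is as follows. A cold layer of width $\delta$ slides down the wall with speed $R\delta^2$ and carries the heat flux $R\delta^3$. This balances the conductive flux $1/\delta$ when $\delta=R^{-1/4}$, so the threshold should be of order $R^{1/4}$. See \cite{IM} for the boundary layer analysis in a sphere.

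The closest rigorous work is that of Constantin, Novikov and Ryzhik \cite{CNR}. They showed that Stokes--Boussinesq temperatures become small under strong gravity, and deduced that for power-like nonlinearities the threshold tends to infinity with $R$. For the Keller--Segel equation, Hu and Kiselev \cite{HK} proved that strong buoyancy prevents blow-up in a Stokes flow with a cold wall. Hu, Kiselev and Yao \cite{HKY} proved that arbitrarily weak buoyancy does so in a Darcy flow. From these works we take the basic mechanism: the potential energy limits the viscous dissipation, and this forces the temperature to be nearly stratified.

\subsection{The main results}

Throughout, $n=2$ or $3$, and $\Omega\subset\Rm^n$ is a bounded domain which is either convex or of class $C^2$. The function $g:[0,\infty)\to(0,\infty)$ is non-decreasing and locally Lipschitz. We write $V$ for the divergence-free fields in $H^1_0(\Omega)$.

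For bounded initial data $\phi_0\ge0$, problem (\ref{SB}) has a unique maximal weak solution $\phi\ge0$ which is bounded on compact time intervals and belongs locally to $C_tL^2\cap L^2_tH^1_0$. It is global unless $\|\phi(t)\|_\infty$ becomes unbounded in finite time. This follows in the standard way from the Galerkin method with a truncated $g$ and an energy estimate for the difference of two solutions. We let $\lambda^*(R)$ be the supremum of those $\lambda_0$ such that the solution with $\phi_0=0$ is global and bounded for all $\lambda\le\lambda_0$.

Our first result is a lower bound which needs no assumption on the growth of $g$. Set
\[
\Gamma(s)=s^{2/9}(\log s)^{-4}.
\]
\begin{thm}\label{thm-lower}
There is $R_0$, depending only on $\Omega$, with the following property. Let $M>0$ satisfy
\[
RM\ge R_0,\qquad \lambda g(2M)\le M\,\Gamma(RM).
\]
Then every solution of (\ref{SB}) with $0\le\phi_0\le M$ is global. It satisfies $\phi\le 2M$ at all times, and $\phi\le M/2$ for $t\ge1/\Gamma(RM)$. There is also a steady solution with $0\le\phi\le M$. In particular,
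\[
\lambda^*(R)\ge \frac{R^{2/9}}{g(2)\log^4R}\qquad\hbox{for }R\ge R_0 .
\]
\end{thm}
For the Frank-Kamenetskii nonlinearity the threshold is finite, and we can bound it from above.
\begin{thm}\label{thm-upper}
Let $\Omega$ be smooth, $g(s)=e^s$, $R\ge2$ and $\eps>0$. If (\ref{SB}) has a bounded global solution, then $\lambda\le C(\Omega,\eps)R^{1/3+\eps}$.
\end{thm}
Thus the growth exponent of $\lambda^*(R)$ lies between $2/9$ and $1/3$. We know of no earlier power lower bound for the exponential nonlinearity.

The next theorem has no counterpart for prescribed flows, where the threshold is always finite. A hotter fluid drives a faster flow, and this feedback can defeat a superlinear reaction altogether.
\begin{thm}\label{thm-none}
Assume that $g(s)\le(1+s)^m$ with $1\le m<5/4$. Then for all $R>0$ and $\lambda>0$, every solution of (\ref{SB}) with bounded initial data is global and bounded, and a steady solution exists. In particular $\lambda^*(R)=\infty$. Moreover,
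\[
\limsup_{t\to\infty}\|\phi(t)\|_\infty\le C(\Omega,m,\lambda,R),\qquad
\limsup_{t\to\infty}\int_\Omega\phi(t)\,dx\le C\bigl(1+\lambda R^{-1/4}\bigr)^{C},
\]
where in the second bound $C$ depends only on $\Omega$ and $m$.
\end{thm}
Here the laminar scaling is reached. At temperature $M$ the predicted cooling rate is $(RM)^{1/4}$, and the heating rate is $\lambda M^{m-1}$. These balance at $m=5/4$.

Theorems \ref{thm-lower} and \ref{thm-none} rest on an estimate for the size of a hot set. Given $\phi$, let $U\in V$ be the Stokes flow that it drives at unit Rayleigh number, and let $N$ be its norm:
\begin{equation}\label{defN}
\int\nabla U:\nabla v=\int\phi\, v_n\quad\hbox{for all }v\in V,\qquad N=\|\nabla U\|_2 .
\end{equation}
\begin{lemma}\label{lem-hot}
There are $C,c>0$, depending only on $\Omega$, such that for every bounded non-negative $\phi\in H^1_0(\Omega)$ and all $h>0$, $r>0$ and $0<\kappa\le1$,
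\begin{equation}\label{hot}
\bigl|\{\phi>(1+\kappa)h\}\bigr|\le \frac{Cr^2}{\kappa^3h}\int_{\{\phi>h\}}\frac{|\nabla\phi|^2}{\phi}+\frac{CN^2}{\kappa^2h^2r^6}.
\end{equation}
If $N\le c\kappa h r^{7/2}$, the last term may be omitted.
\end{lemma}
A hot set must therefore dissipate either heat or mechanical energy. The two terms in (\ref{hot}) are both of order one for the wall layer $\phi=4\min(1,{\rm dist}(x,\partial\Omega)/r^2)$ with $h=\kappa=1$, so the balance between them cannot be improved.

We do not reach the exponent $1/4$ in Theorem \ref{thm-lower}. The obstacle in our proof is a hot horizontal layer of thickness $\lambda^{-1/2}$ which spans the vessel. It is thick enough to explode but touches only a small part of the wall, and we control the viscous dissipation only in total. It remains open whether $\lambda^*(R)\ge cR^{1/4}$ for $g(s)=e^s$. We also do not know whether $5/4$ is the critical exponent in Theorem \ref{thm-none}.

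Finally, we return to finite Prandtl numbers, where inertia is as strong as buoyancy. For the steady planar problem we can still prove a power law, although with a small exponent.
\begin{thm}\label{thm-NS}
Let $\Omega\subset\Rm^2$ be simply connected and $\sigma>0$. There is $c=c(\Omega,\sigma)>0$ such that (\ref{NS}) has a steady solution with $0\le\phi\le1$ whenever $\lambda g(1)\le cR^{1/39}$.
\end{thm}

Section \ref{sec:basic} collects the basic estimates, and Section \ref{sec:hot} proves Lemma \ref{lem-hot}. Theorems \ref{thm-lower}--\ref{thm-none} are proved in Section \ref{sec:gravity}, and Theorem \ref{thm-NS} in Section \ref{sec:NS}.

\section{Basic properties of the temperature}\label{sec:basic}

Unless stated otherwise, constants $C,c$ depend only on $\Omega$. Let $d(x)={\rm dist}(x,\Rm^n\setminus\Omega)$. We use three standard properties of our domains.
\begin{itemize}
\item At each boundary point there is an exterior touching ball of a fixed radius $r_0$.
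\item Hardy's inequality $\|w/d\|_2\le C\|\nabla w\|_2$ holds in $H^1_0(\Omega)$, and $|\{0<d<\delta\}|\le C\delta$.
\item There is a regularized distance $D\in C^\infty(\Omega)$ with $cd\le D\le Cd$ and $|\nabla^kD|\le C_kd^{1-k}$; see \cite[Chapter VI]{Stein}.
\end{itemize}
We also fix a smooth non-increasing function $G$ with $G=1$ on $(-\infty,1/4]$ and $G=0$ on $[3/4,\infty)$.

\subsection{The energy and the potential energy}

Let $u\in L^2_tV$, let $f\ge0$ be bounded, and let $\phi\ge0$ be a bounded weak solution of
\begin{equation}\label{heat}
\phi_t+u\cdot\nabla\phi-\Delta\phi=f\hbox{ in }\Omega,\qquad\phi=0\hbox{ on }\partial\Omega.
\end{equation}
Then $\phi_t\in L^2_tH^{-1}$, so the chain rule applies. Let $F$ be convex, with $F'$ Lipschitz and $F=0$ on $(-\infty,0]$. Let $b\ge0$ be affine, let $h,\Lambda\ge0$, and put $\theta=\phi-h-\Lambda t$. Testing (\ref{heat}) with $bF'(\theta)$ gives
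\begin{equation}\label{chain}
\frac{d}{dt}\int bF(\theta)+\int bF''(\theta)|\nabla\phi|^2=\int F(\theta)\,u\cdot\nabla b+\int bF'(\theta)(f-\Lambda).
\end{equation}
We have used $\int\nabla b\cdot\nabla F(\theta)=0$, which holds because $F(\theta)$ vanishes on $\partial\Omega$.

Suppose that $f\le\Lambda$ and set $w=\theta_+$. Take $b=1$, and either $F(s)=s_+^2$ or approximations of $s_+$. We obtain
\begin{equation}\label{mono}
\frac{d}{dt}\|w\|_2^2\le-2\|\nabla w\|_2^2,\qquad\frac{d}{dt}\|w\|_1\le0 .
\end{equation}
In particular,
\begin{equation}\label{maxp}
\|\phi(t)\|_\infty\le\|\phi(s)\|_\infty+\Lambda(t-s)\qquad\hbox{for }t\ge s.
\end{equation}

From now on $b(x)=H-x_n$, with $H$ fixed so that $b\ge1$ in $\Omega$. Letting $F(s)\to s_+$ in (\ref{chain}), with $h=\Lambda=0$, gives
\begin{equation}\label{pot0}
\frac{d}{dt}\int b\phi+\int u_n\phi\le\int bf
\end{equation}
in the sense of distributions. If $u$ is the Stokes flow in (\ref{SB}), then $u=RU$ and $\int u_n\phi=RN^2$. Hence
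\begin{equation}\label{pot}
\frac{d}{dt}\int b\phi+RN^2\le\int bf .
\end{equation}

\subsection{A bound which is uniform in the flow}

The next lemma follows from the classical arguments of Nash and De Giorgi. It plays the role of the flow-independent estimate in \cite[Lemma 1.3]{BKNR}.
\begin{lemma}\label{lem-nash}
There is $c_0=c_0(n)>0$ such that the following holds. Let $f\le\Lambda$ on $[s,s+\tau]$, and let $h\ge0$ and $\kappa>0$. If
\[
\int(\phi(s)-h)_+\le c_0\kappa\tau^{n/2},
\]
then $\phi(s+\tau)\le h+\kappa+\Lambda\tau$.
\end{lemma}
{\bf Proof.} Take $s=0$. The Nash inequality $\|w\|_2^{2+4/n}\le C\|\nabla w\|_2^2\|w\|_1^{4/n}$ and (\ref{mono}) give, at any level,
\[
\|w(t')\|_2^2\le C(t'-t)^{-n/2}\|w(t)\|_1^2,\qquad t'>t.
\]
Put $t_k=\tau(1-2^{-k})$, $h_k=h+\kappa(1-2^{-k})$ and $Y_k=\int(\phi(t_k)-h_k-\Lambda t_k)_+$. Since $(a-\eps)_+\le a_+^2/\eps$, we get
\[
Y_{k+1}\le C\,2^{k(1+n/2)}\kappa^{-1}\tau^{-n/2}Y_k^2 .
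\]
Thus $Y_k\to0$ if $Y_0\le c_0\kappa\tau^{n/2}$ with $c_0$ small. $\Box$

\subsection{Steady solutions for a bounded nonlinearity}\label{sec:steady}

If $g$ is bounded, then (\ref{NS}) and (\ref{SB}) have a steady weak solution with $\phi$ non-negative and bounded. Indeed, extend $g$ by $g(0)$ to negative arguments. Testing the equations with $\phi$ and $u$ gives
\[
\|\nabla\phi\|_2\le C\lambda\sup g,\qquad \|\nabla u\|_2\le CR\|\phi\|_2 .
\]
The Galerkin method and the compact embedding of $H^1_0$ in $L^4$ then produce a solution. The drift drops out when we test with $\phi_-$ or with $(\phi-h)_+$. The first test gives $\phi\ge0$, and the second gives $\phi\in L^\infty$ by Stampacchia's iteration.

\section{The size of a hot set}\label{sec:hot}

\subsection{Test flows}

We compare the temperature near a point $z$ with the temperature near the wall at the same height. For this we use a flow which rises near $z$, runs horizontally to the wall, sinks there and returns. The wall may be met at any angle, or only grazed, so the flow has to select for itself the distance from the wall at which it sinks.

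In this subsection $0<r\le1$, $d(z)\ge3r$, $B_z=B(z,2r)$ and $\ell(x)=r+|x-z|$.
\begin{lemma}\label{lem-tube}
Let $e$ be a horizontal unit vector and $\Pi_z=\{x:{\rm dist}(x,z+\Rm e)<r\}$. There is a divergence-free $v\in C_c^\infty(\Omega\cap\Pi_z)$ with $v_n=\mu-\nu$, where $\mu$ and $\nu$ are probability densities on $\Omega\cap\Pi_z$, and
\begin{equation}\label{tube}
\mu\le Cr^{-n}1_{B_z},\qquad \nu\le Cr^{3-n}\ell^{-1/2}d^{-2},\qquad\int\ell^{-1}|\nabla v|^2\le Cr^{-n-5}.
\end{equation}
\end{lemma}
{\bf Proof.} We may take $z=0$ and $e=e_1$. Write $x=(x_1,x')$. In the tube, $\ell(x)$ is comparable to $r+|x_1|$. The cylinder $\{|x_1|<r,\ |x'|<r\}$ lies in $B_z$, where $d\ge r$.

Let $\rho(x')$ be a smooth radial probability density with compact support in $\{|x'|<r\}$ and $|\nabla^k\rho|\le C_kr^{1-n-k}$. Let $Z(x_1)=G(-x_1/r)$. Denote by $W$ the open set of points $x$ with $|x'|<r$ and $x_1>-r$ for which the segment from $(0,x')$ to $x$ lies in $\Omega$. For $x\in W$ define
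\[
A(x)=r^2\int_0^{x_1}\frac{ds}{(r+s)^{1/2}D(s,x')^{2}}\quad\hbox{if }x_1\ge0,\qquad A(x)=0\quad\hbox{if }x_1<0 .
\]
Set $\chi=\rho(x')Z(x_1)G(A(x))$ in $W$, and $\chi=0$ elsewhere.

{\bf Step 1: the distance to the wall.} Let $x\in W$, $x_1\ge0$ and $A(x)\le1$. Let $d_*=d_*(x)$ be the minimum of $d$ on the segment from $(0,x')$ to $x$, attained at $y=(s_0,x')$. We claim that
\begin{equation}\label{dstar}
d_*\ge cr^2\ell(x)^{-1/2},\qquad d_*\ge c\min\bigl(d(x),r^{4/3}\bigr).
\end{equation}
Both bounds are clear if $d_*\ge r/2$, so assume that $d_*<r/2$. Since $d$ is $1$-Lipschitz and $d(0,x')\ge r$, we have $s_0>d_*$. Moreover $d(s,x')\le2d_*$ for $s\in[s_0-d_*,s_0]$. Hence
\[
1\ge A(x)\ge cr^2\ell(x)^{-1/2}d_*^{-1},
\]
which is the first bound.

The second bound holds if $s_0=x_1$. Otherwise the minimum is interior to the segment. Let $B(q,r_0)$ be an exterior ball touching $\partial\Omega$ at a point nearest to $y$. Then $d(\xi)\le|\xi-q|-r_0$ in $\Omega$, with equality at $\xi=y$. Therefore $s\mapsto|(s,x')-q|$ has a local minimum at $s_0$, so that $q_1=s_0$. It follows that on the segment
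\[
d(s,x')\le\sqrt{(d_*+r_0)^2+(s-s_0)^2}-r_0\le d_*+\frac{(s-s_0)^2}{2r_0}.
\]
Taking $s=0$ gives $s_0^2\ge r_0r\ge2r_0d_*$. So $d\le2d_*$ on a part of the segment of length $\sqrt{2r_0d_*}$. Hence $1\ge A(x)\ge cr^2d_*^{-3/2}$, and (\ref{dstar}) follows.

{\bf Step 2: the flow.} By (\ref{dstar}), the segments leading to points where $\chi\ne0$ stay at distance at least $cr^2$ from $\partial\Omega$. Thus $\chi\in C_c^\infty(W)$. We set
\[
v=(\partial_1\chi)\,e_n-(\partial_n\chi)\,e_1,\qquad \mu=\rho Z',\qquad\nu=-\rho\,G'(A)\,\partial_1A .
\]
This field is divergence-free, and $v_n=\mu-\nu$. Both densities are non-negative. We have $\int\mu=1$, and $\int\nu=1$ because $\int\partial_1\chi=0$. The first two bounds in (\ref{tube}) are immediate.

{\bf Step 3: the energy.} Let $x$ be as in Step 1. Differentiating under the integral gives
\[
|\nabla_{x'}^kA|\le Cd_*^{-k}A\le Cd_*^{-k},\qquad k=1,2.
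\]
The first bound in (\ref{dstar}) gives $\partial_1A\le C/d_*$. Also $|\nabla\partial_1A|\le C(r^{-1}+d_*^{-1})\partial_1A$. Using the second bound in (\ref{dstar}), we obtain
\[
|\nabla^2\chi|^2\le Cr^{2-2n}(r^{-4}+d_*^{-4})\le Cr^{2-2n}\bigl(r^{-16/3}+d^{-4}\bigr).
\]
For $x_1<0$ we simply have $|\nabla^2\chi|^2\le Cr^{2-2n}r^{-4}$.

Now fix $x'$ and integrate in $x_1$ with the weight $\ell^{-1}$. The terms without $d$ contribute $Cr^{2-2n}r^{-16/3}\log(2/r)\le Cr^{2-2n}r^{-6}$. For the remaining term we use both $d^{-2}\le C\ell r^{-4}$ and $d^{-2}\le C\ell^{1/2}r^{-2}\partial_1A$. Since $\ell\le C$, they give
\[
\ell^{-1}d^{-4}\le Cr^{-6}\partial_1A .
\]
The integral of $\partial_1A$ over $\{A\le1\}$ is at most one. Integration over $|x'|<r$ gives the last bound in (\ref{tube}). $\Box$

In three dimensions we save energy by spreading the flow over all horizontal directions.
\begin{lemma}\label{lem-fan}
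There is $v\in V$ with $v_n=\mu-\nu$, where $\mu$ and $\nu$ are probability densities, and
\[
\mu\le Cr^{-n}1_{B_z},\qquad\nu\le Cr\,\ell^{3/2-n}d^{-2}1_{\{|x_n-z_n|<r\}},\qquad\|\nabla v\|_2^2\le Cr^{-7}.
\]
\end{lemma}
{\bf Proof.} For $n=2$ this follows from Lemma \ref{lem-tube}, since $\ell\le C$. For $n=3$ the field $v^e$ of that lemma depends continuously on $e$. We average it, and the two densities, over the horizontal unit circle. A given point $x$ belongs to the tube for a fraction at most $Cr/\ell(x)$ of the directions. This gives the bound on $\nu$. By the Cauchy--Schwarz inequality, $|\nabla v|^2$ is at most $Cr/\ell$ times the average of $|\nabla v^e|^2$. Hence $\|\nabla v\|_2^2\le Cr\cdot r^{-8}$. $\Box$

\subsection{Proof of Lemma \ref{lem-hot}}

Dividing $\phi$ by $h$, we may assume that $h=1$. Set $w=(\sqrt\phi-1)_+\in H^1_0(\Omega)$. Then
\[
4\|\nabla w\|_2^2=\int_{\{\phi>1\}}\frac{|\nabla\phi|^2}{\phi},\qquad \{\phi>1+\kappa\}\subset S:=\{w>\kappa/3\}.
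\]
For $r\ge1$ the Poincar\'e inequality bounds $|S|$ by the first term in (\ref{hot}). So let $r<1$. Hardy's inequality gives
\[
|S\cap\{d\le5r\}|\le C\kappa^{-2}r^2\|\nabla w\|_2^2 .
\]
The rest of $\Omega$ is covered, with bounded overlap, by the balls $B_z$ with $z\in r{\mathbb Z}^n$ and $d(z)\ge3r$.

For these $z$ we take $v^z,\mu_z,\nu_z$ either all from Lemma \ref{lem-tube} with $e=e_1$, or all from Lemma \ref{lem-fan}. In the first case the centers which contribute at a given point lie within distance $r$ of a line. In the second they lie within distance $r$ of a horizontal hyperplane. Summing $\ell^{-1/2}$, respectively $\ell^{3/2-n}$, over these centers, we find in both cases
\begin{equation}\label{sumnu}
\sum_zr^n\nu_z(x)\le Cr^2d(x)^{-2}.
\end{equation}
Define
\[
\alpha_z=r^{2-n}\int_{B_z}|\nabla w|^2,\qquad\beta_z=\int w^2\nu_z,\qquad\eps_z=\int\phi\,(\mu_z-\nu_z)=\int\nabla U:\nabla v^z .
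\]
By (\ref{sumnu}) and Hardy's inequality,
\begin{equation}\label{sumab}
\sum_zr^n(\alpha_z+\beta_z)\le Cr^2\|\nabla w\|_2^2 .
\end{equation}

If the mean of $w$ over $B_z$ is at most $\kappa/4$, the Poincar\'e inequality gives $|S\cap B_z|\le C\kappa^{-2}r^n\alpha_z$. If the mean is larger, the same inequality shows that the set $\{w\le\kappa/8\}$ has $\mu_z$-measure at most $C\kappa^{-2}\alpha_z$. Outside this set $\phi>1+\kappa/4$, and $\phi\ge0$ everywhere. Therefore
\[
\int\phi\,\mu_z\ge1+\frac\kappa4-C\kappa^{-2}\alpha_z .
\]
On the other hand $\phi\le(1+w)^2$, so that
\[
\int\phi\,\nu_z\le1+2\beta_z^{1/2}+\beta_z\le1+\frac{\kappa}{16}+C\kappa^{-1}\beta_z .
\]
Subtracting, we see that either $\eps_z>\kappa/8$ or $1\le C\kappa^{-3}(\alpha_z+\beta_z)$. Thus in all cases
\[
|S\cap B_z|\le C\kappa^{-3}r^n(\alpha_z+\beta_z)+Cr^n1_{\{\eps_z>\kappa/8\}} .
\]
With (\ref{sumab}), this yields
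\[
|S|\le C\kappa^{-3}r^2\|\nabla w\|_2^2+Cr^n\,\#\{z:\eps_z>\kappa/8\}.
\]

For the flows of Lemma \ref{lem-tube} we have $\eps_z^2\le Cr^{-n-5}\int_{\Omega\cap\Pi_z}|\nabla U|^2$, and each point lies in at most $C/r$ tubes. So the last term is at most $C\kappa^{-2}r^{-6}N^2$, which proves (\ref{hot}). For the flows of Lemma \ref{lem-fan} we have $\eps_z\le Cr^{-7/2}N$. The last term then vanishes if $N\le c\kappa r^{7/2}$. $\Box$

\section{The effect of gravity on the threshold}\label{sec:gravity}

\subsection{A lower bound for $\lambda^*$}

We first show that convection lowers the maximum temperature before a source of size $\Gamma(R)$ can raise it appreciably.
\begin{prop}\label{prop-cool}
There is $R_0$ with the following property. Let $R\ge R_0$, $\Lambda=\Gamma(R)$ and $\tau=1/(8\Lambda)$. Let $\phi$ solve (\ref{heat}) on $[0,\tau]$, with $u$ the Stokes flow in (\ref{SB}). If $0\le f\le\Lambda$ and $0\le\phi\le2$, then $\phi(\tau)\le1/2$.
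\end{prop}
{\bf Proof.} By (\ref{pot}),
\begin{equation}\label{budget}
\int_0^\tau N(t)^2dt\le C/R .
\end{equation}
Put $J=\lceil2\log R\rceil$ and $\kappa=1/(8J)$. For $0\le j\le J$ define
\[
t_j=\frac{j\tau}{2J},\qquad w_j(t)=\Bigl(\phi(t)-\frac18-j\kappa-\Lambda t\Bigr)_+,\qquad y_j=\|w_j(t_j)\|_2^2 .
\]
We claim that $y_{j+1}\le y_j/e$.

By (\ref{mono}) and (\ref{budget}), there is $t\in(t_j,t_{j+1})$ such that $\phi(t)\in H^1_0$ and
\[
\|\nabla w_j(t)\|_2^2\le\frac{CJy_j}{\tau},\qquad N(t)^2\le\frac{CJ}{R\tau}.
\]
We apply Lemma \ref{lem-hot} at this time, with $h=1/8+j\kappa+\Lambda t\in[1/8,3/8]$ and $r^2=c_1\tau J^{-4}$. The constant $c_1$ is chosen below. The condition $N(t)\le c\kappa hr^{7/2}$ holds if
\[
R\tau^{9/2}\ge C(c_1)J^{17}.
\]
This is true for large $R$, because $R\tau^{9/2}=8^{-9/2}\log^{18}R$. So the last term in (\ref{hot}) may be omitted. Since $(1+\kappa)h\le h+\kappa$, and $\|w_{j+1}\|_2$ is non-increasing in time, we get
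\[
y_{j+1}\le\|w_{j+1}(t)\|_2^2\le4\bigl|\{\phi(t)>h+\kappa\}\bigr|\le CJ^3r^2\|\nabla w_j(t)\|_2^2\le Cc_1y_j .
\]
Fixing $c_1$ small proves the claim.

It follows that $y_J\le4|\Omega|R^{-2}$, and hence
\[
\int\Bigl(\phi(\tau/2)-\frac14-\frac{\Lambda\tau}2\Bigr)_+\le \frac CR\le\frac{c_0}{8}\Bigl(\frac\tau2\Bigr)^{n/2}
\]
for large $R$. Lemma \ref{lem-nash} on $[\tau/2,\tau]$ now gives $\phi(\tau)\le1/4+1/8+\Lambda\tau=1/2$. $\Box$

\subsubsection*{Proof of Theorem \ref{thm-lower}}

We take $R_0$ so large that $\Gamma$ is increasing on $[R_0,\infty)$. Replacing $\phi$, $R$ and $g(s)$ by $\phi/M$, $RM$ and $g(Ms)/M$, we may assume that $M=1$. Consider (\ref{SB}) with $g(s)$ replaced by $g(\min(s,2))$. Its solutions are global, and the source is at most $\Lambda=\Gamma(R)$.

If $\phi_0\le1$, then $\phi\le9/8$ on $[0,\tau]$ by (\ref{maxp}). Proposition \ref{prop-cool} gives $\phi(\tau)\le1/2$. By induction $\phi\le9/8$ at all times. Applying the proposition on $[t-\tau,t]$ gives $\phi(t)\le1/2$ for all $t\ge\tau$. The truncation is never active, so $\phi$ is the solution of the original problem.

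Next, let $\phi$ be a steady solution of the truncated problem, given by Section \ref{sec:steady}. Suppose that $K=\|\phi\|_\infty>1$. Then $\phi/K$ solves the system with Rayleigh number $RK$ and a source at most $\Gamma(R)\le\Gamma(RK)$. Proposition \ref{prop-cool} gives $\phi/K\le1/2$, a contradiction. Hence $\phi\le1$, and $\phi$ solves the original problem. $\Box$

\subsection{An upper bound for $\lambda^*$}

We now prove Theorem \ref{thm-upper}. The exponent $1/3$ arises as in the heat transport bound of Constantin and Doering \cite{CD}, and the concave change of variable in Step 2 is as in \cite{BCMR}.

Let $\phi$ be a bounded global solution. We may assume that $\lambda\ge1$. Let $\langle\cdot\rangle$ denote a Banach limit of the time averages over $[0,T]$ as $T\to\infty$. This functional is positive and linear, and it vanishes on derivatives of bounded functions.

{\bf Step 1: the temperature is at most logarithmic on average.} Let $\varphi>0$ be the first Dirichlet eigenfunction of $-\Delta$, which is comparable to $d$. Put $X=\langle\int e^\phi\varphi\rangle$. Testing the temperature equation with $\varphi$ and using $\|u\|_2\le CR\|\phi\|_2$, we get
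\begin{equation}\label{X}
X\le\lambda X\le CR\bigl(1+\langle\|\phi\|_2^2\rangle\bigr).
\end{equation}
Since $\varphi^{-1/2}$ is integrable, H\"older's inequality gives $\langle\int e^{\phi/3}\rangle\le CX^{1/3}$. For $a\ge0$ and $p\ge1$ we have $\phi^p\le C_p(a^p+e^{(\phi-a)/3})$. The choice $a=\log(2+X)$ yields
\[
\langle\|\phi\|_p^p\rangle\le C_p\log^p(2+X).
\]
Inserting the case $p=2$ in (\ref{X}) shows that $X\le CR^2$. Therefore $\langle\|\phi\|_p\rangle\le C_p\log R$.

{\bf Step 2: the flux to the wall.} The function $\Psi=1-e^{-\phi}$ takes values in $[0,1]$ and satisfies
\[
\Psi_t+u\cdot\nabla\Psi-\Delta\Psi\ge\lambda .
\]
Test this with $\eta=1-G(d/\delta)$, which is smooth for $\delta\le\delta_0(\Omega)$. For $\delta_0$ small we obtain
\[
c\lambda\le\int|\Delta\eta|+\Bigl\langle\int|u\cdot\nabla\eta|\Bigr\rangle .
\]
Let $p>n$ and $\gamma=1-n/p$. The $W^{2,p}$ estimate for the Stokes system \cite[Chapter IV]{Galdi} gives $\|u\|_{C^{1,\gamma}}\le C_pR\|\phi\|_p$. On the wall, both the normal velocity and its normal derivative vanish, since $u=0$ there and $\nabla\cdot u=0$. Hence $|u\cdot\nabla d|\le C_pR\|\phi\|_p\,d^{1+\gamma}$ near the wall, and
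\[
\lambda\le C\delta^{-1}+C_p\,\delta^{1+\gamma}R\log R .
\]
Taking $\delta=\delta_0R^{-1/3}$ gives $\lambda\le C_pR^{1/3+n/(3p)}\log R$. It remains to take $p$ large. $\Box$

\subsection{Absence of explosion for $m<5/4$}

We prove Theorem \ref{thm-none}. In this subsection the constants may also depend on $m$.

{\bf Step 1: a bound on the total heat.} Let $\Phi(s)=\int_0^s\log_+s'\,ds'$, and set
\[
L(t)=\int\bigl(b\phi+\Phi(\phi)\bigr),\qquad E(t)=\int_{\{\phi>1\}}\frac{|\nabla\phi|^2}{\phi}+RN^2 .
\]
Fix $q\in(m,5/4)$. Add (\ref{pot}) to the identity (\ref{chain}) with weight one and $F=\Phi$. Since $L$ and $\int g(\phi)(b+\log_+\phi)$ are both at most $C\int(1+\phi^q)$, we obtain
\begin{equation}\label{L}
L'+\lambda L+E\le C\lambda\int(1+\phi^q).
\end{equation}
Now use (\ref{hot}) with $\kappa=1$, $h\ge1$ and $r=(Rh)^{-1/8}$. For almost every $t$ it gives
\begin{equation}\label{weak}
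|\{\phi>2h\}|\le CR^{-1/4}h^{-5/4}E\qquad\hbox{for all }h\ge1 .
\end{equation}
The point is that the right side is linear in $E$. Integrating (\ref{weak}) over the levels above $K\ge2$, we get
\[
\int(1+\phi^q)\le CK^q+CR^{-1/4}K^{q-5/4}E .
\]
Choose $K=C_1(1+\lambda R^{-1/4})^{1/(5/4-q)}$ with $C_1$ large. Then the term with $E$ is absorbed in (\ref{L}), and $L'+\lambda L\le C\lambda K^q$. As long as the solution exists, we thus have
\begin{equation}\label{mass}
\int\phi(t)\le L(t)\le e^{-\lambda t}L(0)+CK^q .
\end{equation}

{\bf Step 2: a bound on the maximum.} Suppose that $\int\phi\le L_0$ and $\phi\le M$ on a time interval $[s,T]$, where $M\ge1$. The source is then at most $\Lambda=\lambda(2M)^m$. Put $\tau=M/(4\Lambda)$. Since $(m-1)n/2<1$, there is $M_*=M_*(L_0,\lambda,m)\ge1$ such that
\[
L_0\le c_0\frac M4\,\tau^{n/2}\qquad\hbox{for }M\ge M_* .
\]
For such $M$, the bound (\ref{maxp}) and Lemma \ref{lem-nash} with $h=0$ and $\kappa=M/4$ give
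\begin{equation}\label{half}
\phi(t)\le\|\phi(s)\|_\infty+\frac M4\quad\hbox{for }s\le t\le s+\tau,\qquad\phi(t)\le\frac M2\quad\hbox{for }t\ge s+\tau,
\end{equation}
as long as $t\le T$.

Take $s=0$ and $L_0=L(0)+CK^q$, and let $M$ be the supremum of $\phi$ over $[0,T]$. If $M\ge\max(M_*,2\|\phi_0\|_\infty)$, then (\ref{half}) gives $M\le3M/4$, which is impossible. So $\phi$ is bounded independently of $T$, and the solution is global.

For large $s$, (\ref{mass}) allows us to take $L_0=2CK^q$. By (\ref{half}), any upper bound $M\ge M_*$ is then halved after a finite time. Hence $\limsup\|\phi(t)\|_\infty\le M_*$, where now $M_*$ does not depend on the initial data. The bound on $\int\phi$ follows from (\ref{mass}).

These estimates use only $g(s)\le(1+s)^m$, so they also hold for $g(\min(s,M_*))$. A steady solution of this truncated problem therefore satisfies $\phi\le M_*$ and solves (\ref{SB}). $\Box$

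\section{Two-dimensional steady flows with inertia}\label{sec:NS}

We finally prove Theorem \ref{thm-NS}. The new difficulty is the inertial term. In a steady planar flow, however, functions of the stream function are first integrals, and they can serve as cut-offs which this term does not see. Streamlines are used in a related way in the work of Amick \cite{Amick} and of Korobkov, Pileckas and Russo \cite{KPR} on the Leray problem.

\begin{prop}\label{prop-NS}
Let $\Omega\subset\Rm^2$ be simply connected. Let $(\phi,u)$ be a steady weak solution of (\ref{NS}) with $\phi\ge0$ bounded, and with $\lambda g(\phi)$ replaced by a source $0\le f\le\Lambda$. Then
\[
\int\phi\le C(1+\sigma^{-1})\Lambda(R\Lambda)^{-1/20}.
\]
\end{prop}
{\bf Proof.} Dividing $\phi$ by $\Lambda$, we may assume that $\Lambda=1$. Put $\Theta=\int\phi$. The two energy identities and (\ref{pot0}) give
\[
\|\nabla\phi\|_2^2\le\Theta,\qquad\|\nabla u\|_2^2=R\int u_2\phi\le CR .
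\]
In particular $\Theta\le C$, so we may assume that $R\ge1$. Write $u=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$ with $\psi\in H^2_0(\Omega)$, and let $\omega=\Delta\psi$. For parameters $0<\delta\le1$ and $a>0$, define
\[
\Sigma=\{D<2\delta\},\qquad S=\{D<\delta,\ |\psi|<a\}.
\]

{\bf Step 1: the velocity in $S$.} Hardy's inequality gives
\[
\|\phi\|_{L^2(\Sigma)}\le C\delta\Theta^{1/2},\qquad\|u\|_{L^2(\Sigma)}\le C\delta R^{1/2}.
\]
Ladyzhenskaya's inequality $\|w\|_4^2\le C\|w\|_2\|\nabla w\|_2$, applied to $w=G(D/8\delta)u$, gives
\[
\|u\|_{L^4(\Sigma)}^2\le C\delta R .
\]
Let $\zeta$ be a cut-off with $\zeta=1$ for $D\le\delta$, $\zeta=0$ outside $\Sigma$, and $|\nabla\zeta|\le C/\delta$. Let $\psi_a=\max(-a,\min(\psi,a))$. For $k=0,2$, integration by parts yields
\[
\int_S|u|^{k+2}\le\int\zeta|\nabla\psi|^k\nabla\psi\cdot\nabla\psi_a\le Ca\int_\Sigma|u|^k\Bigl(|\nabla u|+\frac{|u|}\delta\Bigr).
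\]
The last bracket has norm at most $CR^{1/2}$ in $L^2(\Sigma)$. Consequently,
\begin{equation}\label{uS}
\int_S|u|^2\le Ca\delta^{1/2}R^{1/2},\qquad\int_S|u|^4\le Ca\delta R^{3/2}.
\end{equation}

{\bf Step 2: the test flow.} Set
\[
\chi=x_1\Bigl[1-G\Bigl(\frac D\delta\Bigr)G\Bigl(\frac{|\psi|}a\Bigr)\Bigr].
\]
This function belongs to $H^2$ and equals $x_1$ outside $S$. It vanishes near $\partial\Omega$, because $\psi$ is continuous and vanishes on the boundary. We test the momentum equation with $\nabla^\perp\chi\in V$. Since $u\cdot\nabla u=\omega u^\perp+\nabla|u|^2/2$, this gives
\begin{equation}\label{mom}
R\int\phi\,\partial_1\chi=\int\nabla u:\nabla\nabla^\perp\chi+\frac1\sigma\int\omega\,u\cdot\nabla\chi .
\end{equation}

For the left side we have $|\partial_1\chi-1|\le C(\delta^{-1}+|u|/a)1_S$. By (\ref{uS}),
\[
\int\phi\,\partial_1\chi\ge\Theta-C\delta\Theta^{1/2}\bigl(\delta^{-1/2}+a^{-1/2}\delta^{1/4}R^{1/4}\bigr)
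\ge\frac\Theta2-C\bigl(\delta+a^{-1}\delta^{5/2}R^{1/2}\bigr).
\]
For the viscous term we have $|\nabla^2\chi|\le C(\delta^{-2}+a^{-2}|u|^2+a^{-1}|\nabla u|)1_S$. Again by (\ref{uS}),
\[
\frac1R\Bigl|\int\nabla u:\nabla\nabla^\perp\chi\Bigr|\le C\bigl(\delta^{-3/2}R^{-1/2}+a^{-3/2}\delta^{1/2}R^{1/4}+a^{-1}\bigr).
\]
For the inertial term, note that $\int\omega u_1=0$ because $\psi\in H^2_0$. Also $u\cdot\nabla\psi=0$, so the derivative never falls on the second cut-off. Hence $|u\cdot\nabla\chi-u_1|\le C\delta^{-1}|u|1_S$, and
\[
\frac1R\Bigl|\int\omega\,u\cdot\nabla\chi\Bigr|\le Ca^{1/2}\delta^{-3/4}R^{-1/4}.
\]

We insert these bounds in (\ref{mom}) and choose $\delta=R^{-1/6}$ and $a=R^{3/20}$. The result is
\[
\Theta\le C\bigl(R^{-1/6}+R^{-1/15}+R^{-1/4}+R^{-7/120}+R^{-3/20}+\sigma^{-1}R^{-1/20}\bigr),
\]
which proves the proposition. $\Box$

\subsubsection*{Proof of Theorem \ref{thm-NS}}

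Let $(\phi,u)$ be a steady solution of (\ref{NS}) with $g(s)$ replaced by $g(\min(s,1))$, as in Section \ref{sec:steady}. The source is at most $\Lambda=\lambda g(1)$. Lemma \ref{lem-nash}, with $h=0$, $\kappa=1/2$ and $\tau=1/(2\Lambda)$, shows that $\phi\le1$ provided that $\int\phi\le c_0/(4\Lambda)$. By Proposition \ref{prop-NS}, this holds when
\[
C(1+\sigma^{-1})\Lambda^{39/20}\le R^{1/20},
\]
that is, when $\Lambda\le c(\Omega,\sigma)R^{1/39}$. The truncation is then inactive. $\Box$

\begin{thebibliography}{99}

\bibitem{Amick} C. Amick, Existence of solutions to the nonhomogeneous steady Navier--Stokes equations, Indiana Univ. Math. J. {\bf 33} (1984), 817--830.

\bibitem{BV} M. Belk and V. Volpert, Modeling of heat explosion with convection, Chaos {\bf 14} (2004), 263--273.

\bibitem{BKJS} H. Berestycki, L. Kagan, G. Joulin and G. Sivashinsky, The effect of stirring on the limits of thermal explosion, Combust. Theory Model. {\bf 1} (1997), 97--112.

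\bibitem{BKNR} H. Berestycki, A. Kiselev, A. Novikov and L. Ryzhik, The explosion problem in a flow, J. Anal. Math. {\bf 110} (2010), 31--65; arXiv:0907.5230.

\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel and A. Ramiandrisoa, Blow up for $u_t-\Delta u=g(u)$ revisited, Adv. Differential Equations {\bf 1} (1996), 73--90.

\bibitem{CD} P. Constantin and C. Doering, Infinite Prandtl number convection, J. Stat. Phys. {\bf 94} (1999), 159--172.

\bibitem{CNR} P. Constantin, A. Novikov and L. Ryzhik, Relaxation in reactive flows, Geom. Funct. Anal. {\bf 18} (2008), 1145--1167.

\bibitem{CR} M. Crandall and P. Rabinowitz, Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, Arch. Rational Mech. Anal. {\bf 58} (1975), 207--218.

\bibitem{FK} D. Frank-Kamenetskii, {\it Diffusion and Heat Transfer in Chemical Kinetics}, Plenum Press, 1969.

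\bibitem{Galdi} G. Galdi, {\it An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GG} T. Guo and P. Gordon, On shifting the thermal explosion threshold by a vortical flow in dimension two, arXiv:2606.07307.

\bibitem{HK} Z. Hu and A. Kiselev, Suppression of chemotactic blowup by strong buoyancy in Stokes--Boussinesq flow with cold boundary, arXiv:2309.04349.

\bibitem{HKY} Z. Hu, A. Kiselev and Y. Yao, Suppression of chemotactic singularity by buoyancy, arXiv:2305.01036.

\bibitem{IM} I. Iglesias, D. Moreno-Boza, A. S\'anchez, A. Li\~n\'an and F. Williams, Thermal explosions in spherical vessels at large Rayleigh numbers, Int. J. Heat Mass Transfer {\bf 115}, Part B (2017).

\bibitem{INRZ} G. Iyer, A. Novikov, L. Ryzhik and A. Zlato\v s, Exit times of diffusions with incompressible drift, SIAM J. Math. Anal. {\bf 42} (2010), 2484--2498.

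\bibitem{KPR} M. Korobkov, K. Pileckas and R. Russo, Solution of Leray's problem for stationary Navier--Stokes equations in plane and axially symmetric spatial domains, Ann. of Math. {\bf 181} (2015), 769--807.

\bibitem{MS} A. Merzhanov and E. Shtessel, Free convection and thermal explosion in reactive systems, Astronautica Acta {\bf 18} (1973), 191--199.

\bibitem{Stein} E. Stein, {\it Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}
\end{document}
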